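\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{bem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sm}{\setminus}
\newcommand{\ov}{\overline}
\newcommand{\one}{\mathbf{1}}
\newcommand{\skp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Small solutions of nonlinear Helmholtz equations]{A short proof of Mandel's
theorem on nonlinear Helmholtz equations with general nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Mandel's theorem on continua of small solutions of nonlinear
  Helmholtz equations, including their far field and pointwise decay. Herglotz waves are
  treated as source terms, and a single contraction in a weak Lebesgue space yields all
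  assertions.
\end{abstract}

\maketitle

\section{Introduction and main result}

Time-harmonic waves in a nonlinear medium, such as linearly polarized light in a Kerr
material, are commonly modelled by the equation
\begin{equation}\label{eq:NLH}
  -\Delta u-\lambda u=f(x,u)\qquad\text{in }\R^n
\end{equation}
with $n\geq 2$ and $\lambda>0$. Its solutions are expected to oscillate and to decay only
like $|x|^{\frac{1-n}{2}}$. Guti\'errez~\cite{Gut} constructed small solutions of the cubic
equation for $n=3,4$ by perturbing solutions of the linear one, and Ev\'equoz and
Weth~\cite{EvWe} found large solutions for power nonlinearities by a dual variational
method. Mandel~\cite{Man} extended the perturbative approach to all $f$ with the following
property.
\begin{itemize}
  \item[(A)] The function $f:\R^n\times\R\to\R$ is of Carath\'eodory type, and there are
  $s\in[1,\infty]$, $Q\in L^s(\R^n)\cap L^\infty(\R^n)$ and
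  \begin{equation}\label{eq:p}
    p>\max\Big\{2,\frac{2s(n^2+2n-1)-2n(n+1)}{(n^2-1)s}\Big\}
  \end{equation}
  such that, for $x\in\R^n$ and $z,z_1,z_2\in[-1,1]$,
  \begin{align*}
    |f(x,z)|&\leq Q(x)|z|^{p-1},\\
    |f(x,z_1)-f(x,z_2)|&\leq Q(x)(|z_1|+|z_2|)^{p-2}|z_1-z_2|.
  \end{align*}
\end{itemize}
His solutions are perturbations of the Herglotz waves
$$
  \widehat{h\,d\sigma_\lambda}(x)
  =(2\pi)^{-\frac n2}\int_{S_\lambda}h(\xi)e^{-i\skp{x}{\xi}}\,d\sigma_\lambda(\xi),
$$
where $\sigma_\lambda$ is the surface measure on $S_\lambda=\{|\xi|^2=\lambda\}$ and, with
$m:=\lfloor\frac{n-1}{2}\rfloor+1$, the density $h$ is taken from
$$
  X_\lambda^\delta:=\big\{h\in C^m(S_\lambda;\C):\ h(\xi)=\ov{h(-\xi)},\
  \|h\|_{C^m}\leq\delta\big\}.
$$
Writing $\hat x=x/|x|$, the far field of the solution $u_h$ is described by
$$
  u_h^\infty(x):=\lambda^{\frac{n-3}{4}}\sqrt{\frac\pi2}\,
  \Real\Big(e^{i(\frac{n-3}{4}\pi-\sqrt\lambda|x|)}
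  \Big(\widehat{f(\cdot,u_h)}(-\sqrt\lambda\hat x)
  +\frac{2i\sqrt\lambda}{\pi}h(\sqrt\lambda\hat x)\Big)\Big).
$$
Our purpose is to give a simpler proof of his main result, Theorem~1 in~\cite{Man}. We
obtain it in a slightly more quantitative form.

\begin{thm}\label{thm:main}
  Let $\lambda>0$ and let $f$ satisfy (A). For some $\delta>0$ there is an injective map
  $h\mapsto u_h$ from $X_\lambda^\delta$ into the set of real-valued strong solutions
  of~\eqref{eq:NLH}, with $u_0=0$, that has the following properties.
  \begin{itemize}
    \item[(i)] For every $r\in(\frac{2n}{n-1},\infty)$ we have $u_h\in W^{2,r}(\R^n)$ and
    $$
      \|u_{h_1}-u_{h_2}\|_{W^{2,r}(\R^n)}\leq C_r\|h_1-h_2\|_{C^m}.
    $$
    In particular, $(u_h)$ is a continuum in $W^{2,r}(\R^n)$, and $u_h\to0$ in this space
    as $\|h\|_{C^m}\to0$.
    \item[(ii)] $\displaystyle\lim_{R\to\infty}\frac1R\int_{B_R}
    \big|u_h(x)-|x|^{\frac{1-n}{2}}u_h^\infty(x)\big|^2\,dx=0$.
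    \item[(iii)] In the case $p>\frac{(3n-1)s-2n}{(n-1)s}$ we have
    $|u_h(x)|\leq C\|h\|_{C^m}(1+|x|)^{\frac{1-n}{2}}$ on $\R^n$.
  \end{itemize}
\end{thm}

We first explain what is simplified. The proof in~\cite{Man}, the only one known to us,
rests on four separate pieces of linear theory: the $L^t$-$L^q$ Limiting Absorption
Principle of~\cite{Gut,Ev}, a stationary phase expansion for $C^m$ densities (Appendix~A
in~\cite{Man}), the resolvent estimates of Ruiz and Vega~\cite{RuVe} (Appendix~C
in~\cite{Man}), and the decay lemmas of~\cite{EvWe,Ev}. A truncated equation is solved in
one Lebesgue space, and the other exponents are then reached by Moser iteration and a
bootstrap. The later constructions in~\cite{GHSZ} and~\cite{ChEvWe} require, respectively,
polynomial nonlinearities and pointwise decay of $f$ in $x$, so they do not cover~(A).

\medskip

We use none of these four results, and there is no truncation and no bootstrap. This is due
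to two observations. First, a Herglotz wave can be moved into the source term. If $\Phi$ is
the incoming fundamental solution, the equation to be solved becomes
$$
  u=\Real\big(\Phi*(f(\cdot,u)+ig_h)\big)
$$
with a well localized function $g_h$. So only one linear operator has to be studied, and
both terms of $u_h^\infty$ come from the same formula. Second, we work with the norm
\begin{equation}\label{eq:norm}
  [u]:=\sup_{0<|E|<\infty}|E|^{-\frac1{2n}}\|u\|_{L^2(E)},
\end{equation}
where $E\subset\R^n$ is measurable. It is one of the usual norms of weak
$L^{\frac{2n}{n-1}}$. Taking level sets for $E$ controls, for bounded $u$, all Lebesgue
norms needed in~(i) at once. Taking balls controls the averages in~(ii).

\begin{bem}\label{rem:credit}
\begin{itemize}
  \item[(a)] Besides elementary Fourier analysis and classical formulas for $\Phi$, we
  quote three textbook results: the linear and bilinear Riesz--Thorin Theorem, the inverse
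  trace theorem, and the boundedness of $(1-\Delta)^{-1}:L^r\to W^{2,r}$. We also use the
  non-endpoint restriction theorem of Tomas, whose short proof is included.
  \item[(b)] Several ideas are borrowed. The fixed point scheme is that of~\cite{Gut,Man}.
  The $L^2$-estimate in Proposition~\ref{prop:Young} is the argument of Fefferman and
  Stein from~\cite{Fef}, see also Section~2 in~\cite{LRS}. Its dyadic form, followed by
  interpolation, underlies the resolvent estimates in~\cite{Gut,Ev}. Restricted weak type
  bounds at the exponent $\frac{2n}{n-1}$ are known from~\cite{Gut,RXZ}, and cutting a
  kernel at a variable radius to obtain such bounds goes back to Bourgain~\cite{Bou}. The
  density argument for the far field follows~\cite{EvWe}, and weighted sup-norm bounds
  related to Proposition~\ref{prop:LAP}(iii) appear in~\cite{ChEvWe}. That the imaginary
  part of the resolvent produces Herglotz waves is classical (Stone's formula).
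  \item[(c)] The variants of Theorem~\ref{thm:main} for fourth order and curl-curl
  equations in~\cite{Man} are not discussed here.
\end{itemize}
\end{bem}

Section~\ref{sec:linear} contains the linear estimates, and Section~\ref{sec:proof} the
proof of Theorem~\ref{thm:main}. Tomas' argument is recalled in Appendix~A.

\medskip

We may and do assume $\lambda=1$, and we write $S,\sigma$ for $S_1,\sigma_1$. Indeed, with
$k=\sqrt\lambda$, the general case reduces to this one upon replacing $u(x)$, $f(x,z)$,
$h(\xi)$ by $u(x/k)$, $k^{-2}f(x/k,z)$, $k^{n-1}h(k\xi)$. We use
$\hat g(\xi)=(2\pi)^{-n/2}\int g(x)e^{-i\skp{x}{\xi}}\,dx$. The norm of
$L^r=L^r(\R^n;\C)$ is $\|\cdot\|_r$, the conjugate exponent is $r'$, and
$B_R=\{|x|<R\}$. Constants $C$ may depend on $n$, $Q$ and the exponents involved.
Throughout,
$$
  q:=\frac{2n}{n-1},\qquad w(x):=(1+|x|)^{\frac{1-n}{2}},
$$
so that $w\in L^r$ for all $r>q$.

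\section{The resolvent and Herglotz waves}\label{sec:linear}

We begin with the restriction theorem. It defines $\hat g|_S\in L^2(S)$ for $g\in L^a$ by
continuous extension, and this is the meaning of $\widehat{f(\cdot,u_h)}$ in the formula
for $u_h^\infty$.

\begin{prop}[Tomas~\cite{Tom}]\label{prop:Tomas}
  If $\frac{2(n+1)}{n-1}<a'<\infty$, then $\|\hat g\|_{L^2(S)}\leq C\|g\|_a$ for all
  $g\in L^1\cap L^a$.
\end{prop}

As a consequence, Young's inequality improves for radial kernels once the low frequencies
are removed. Fix $\psi\in C_c^\infty(B_1)$ with $\psi=1$ on $B_{1/2}$, define the Schwartz
function $\eta$ by $(2\pi)^{n/2}\hat\eta=\psi$, and put
$$
  Pg:=g-\eta*g,\qquad\text{so that}\qquad\widehat{Pg}=(1-\psi)\hat g.
$$
The operator $P$ is bounded on every $L^r$, $1\leq r\leq\infty$.

\begin{prop}\label{prop:Young}
  Let $r\geq2$ and $\frac{n+1}{n-1}\,r<t'<\infty$. Then all radial $K\in L^r$ and all
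  $g\in L^t$ satisfy
  $$
    \|K*Pg\|_r\leq C\|K\|_r\|g\|_t.
  $$
\end{prop}
\begin{proof}
  Since $r<t'$, Young's inequality shows that $(K,g)\mapsto K*Pg$ is continuous from
  $L^r\times L^t$ into some Lebesgue space. So it suffices to consider integrable simple
  functions $K,g$. Put $a':=2t'/r>\frac{2(n+1)}{n-1}$. Proposition~\ref{prop:Tomas},
  applied to $\rho^{-n}g(\cdot/\rho)$, gives
  $\|\hat g(\rho\,\cdot)\|_{L^2(S)}\leq C\rho^{-n/a'}\|g\|_a\leq C\|g\|_a$ for
  $\rho\geq\frac12$. As $\hat K$ is radial, Plancherel's identity yields
  $$
    \|K*Pg\|_2^2
    \leq C\int_{1/2}^\infty|\hat K(\rho e_1)|^2\,\|\hat g(\rho\,\cdot)\|_{L^2(S)}^2\,
    \rho^{n-1}\,d\rho
    \leq C\|K\|_2^2\|g\|_a^2.
  $$
  We also have $\|K*Pg\|_\infty\leq C\|K\|_\infty\|g\|_1$. The bilinear Riesz--Thorin
  Theorem (Chapter~XII, \S3 in~\cite{Zyg}) states that the triples
  $(\frac1{p_1},\frac1{p_2},\frac1{p_3})\in[0,1]^3$ for which a bilinear map on simple
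  functions is bounded from $L^{p_1}\times L^{p_2}$ to $L^{p_3}$ form a convex set. We
  apply it with $K$ regarded as a function on $((0,\infty),\rho^{n-1}d\rho)$. The claim
  follows from
  $(\frac1r,\frac1t,\frac1r)=\frac2r(\frac12,\frac1a,\frac12)+(1-\frac2r)(0,1,0)$.
\end{proof}

Next we introduce the spaces for sources and solutions. Fix $t$ with
\begin{equation}\label{eq:t}
  \frac1q+\frac2{n+1}<\frac1t<1,\qquad\text{or equivalently}\qquad
  \frac{n+1}{n-1}\,q<t'<\infty.
\end{equation}
Note that $t<2<q<t'$. Let $Y:=L^t\cap L^\infty$ with $\|g\|_Y:=\|g\|_t+\|g\|_\infty$. With
$[u]$ from~\eqref{eq:norm}, let $Z$ be the space of all $u$ with
$\|u\|_Z:=[u]+\|u\|_\infty<\infty$. It is complete by Fatou's Lemma, and
\begin{equation}\label{eq:embedding}
  [u]\leq\|u\|_q,\qquad\qquad\|u\|_r\leq C_r\|u\|_Z\quad\text{for all }r\in(q,\infty].
\end{equation}
The first estimate is H\"older's inequality, since $\frac12-\frac1q=\frac1{2n}$. For the
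second, choosing $E\subset\{|u|>\tau\}$ in~\eqref{eq:norm} gives
$|\{|u|>\tau\}|\leq([u]/\tau)^q$, and we integrate this against $r\tau^{r-1}\,d\tau$ over
$(0,\|u\|_\infty)$.

\medskip

Let $\Phi(x):=-\frac i4(2\pi|x|)^{-\nu}H^{(2)}_\nu(|x|)$ with $\nu=\frac{n-2}{2}$. This
function is radial, locally integrable and smooth away from the origin, and
$(-\Delta-1)\Phi=\delta_0$. The expansion of the Hankel function at infinity and the formula
$\widehat{d\sigma}(x)=|x|^{-\nu}J_\nu(|x|)$ give
\begin{align}
  \Phi(x)&=(2\pi)^{-\frac n2}\,\Phi_\infty(x)\big(1+O(|x|^{-1})\big)
  \qquad\text{as }|x|\to\infty,\label{eq:Phi}\\
  \Imag\Phi&=-\frac\pi2(2\pi)^{-\frac n2}\,\widehat{d\sigma},\label{eq:ImPhi}
\end{align}
where
$$
  \Phi_\infty(x):=\sqrt{\frac\pi2}\,e^{i(\frac{n-3}{4}\pi-|x|)}|x|^{\frac{1-n}{2}}.
$$
See Chapter~9 in~\cite{McL}, which treats $\ov\Phi$, and p.~347 in~\cite{Ste93}. The
following result is all we need to know about the resolvent.

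\begin{prop}\label{prop:LAP}
  For $g\in Y$ the function $\Phi*g$ is a continuous distributional solution of
  $-\Delta u-u=g$, and the following holds.
  \begin{itemize}
    \item[(i)] $\|\Phi*g\|_Z\leq C\|g\|_Y$.
    \item[(ii)] $\displaystyle\lim_{R\to\infty}\frac1R\int_{B_R}
    \big|(\Phi*g)(x)-\Phi_\infty(x)\hat g(-\hat x)\big|^2\,dx=0$.
    \item[(iii)] If $|g|\leq Vw$ with $V\in L^b\cap L^\infty$ and $1\leq b<q'$, then
    $$
      |\Phi*g|\leq C(\|V\|_b+\|V\|_\infty)\,w\qquad\text{on }\R^n.
    $$
  \end{itemize}
\end{prop}
\begin{proof}
  Write $\Phi=\Phi_0+K$ with $\Phi_0:=\Phi\one_{B_1}\in L^1$. Then $K$ is radial, and
  $|K|\leq Cw\in L^{t'}$ by~\eqref{eq:Phi}. Hence $|\Phi|*|g|\leq C\|g\|_Y$ and $\Phi*g$ is
  continuous. The differential equation follows from Fubini's Theorem.

  \medskip

  (i) It remains to estimate $[\Phi*g]$. Again by Fubini's Theorem,
  $$
    \Phi*g=(\Phi*\eta)*g+\Phi_0*Pg+K*Pg.
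  $$
  Since $(|\xi|^2-1)\hat\Phi$ is constant, $\hat\Phi$ is smooth in $B_1$, so $\Phi*\eta$ is
  a Schwartz function. Thus the first two terms have $L^q$-norm at most $C\|g\|_q$. For the
  third term, \eqref{eq:t} allows us to fix $r>q$ with $\frac{n+1}{n-1}r<t'$. Given a set
  $E$ of measure $R^n$, we cut $K$ at radius $R$. H\"older's inequality and
  Proposition~\ref{prop:Young} with the exponents $2$ and $r$ give
  \begin{align*}
    \|K*Pg\|_{L^2(E)}
    &\leq\|(K\one_{B_R})*Pg\|_2+R^{\frac n2-\frac nr}\|(K\one_{\R^n\sm B_R})*Pg\|_r\\
    &\leq C\big(\|w\|_{L^2(B_R)}+R^{\frac n2-\frac nr}\|w\|_{L^r(\R^n\sm B_R)}\big)\|g\|_t\\
    &\leq C\big(R^{\frac12}+R^{\frac n2-\frac nr}R^{\frac nr-\frac{n-1}{2}}\big)\|g\|_t
    \;\leq\;C|E|^{\frac1{2n}}\|g\|_t.
  \end{align*}
  Together with~\eqref{eq:embedding} this shows
  \begin{equation}\label{eq:weak}
    [\Phi*g]\leq C(\|g\|_t+\|g\|_q)\leq C\|g\|_Y.
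  \end{equation}

  (ii) Let $e_g(x):=(\Phi*g)(x)-\Phi_\infty(x)\hat g(-\hat x)$ and consider the seminorm
  $D(g):=\limsup_{R\to\infty}R^{-1/2}\|e_g\|_{L^2(B_R)}$ on $Y$. By~\eqref{eq:weak} and
  Proposition~\ref{prop:Tomas} with $a=t$,
  $$
    D(g)\leq C[\Phi*g]+C\|\hat g\|_{L^2(S)}\leq C(\|g\|_t+\|g\|_q).
  $$
  If $g$ has compact support, then $|x-y|=|x|-\skp{\hat x}{y}+O(|x|^{-1})$ as
  $|x|\to\infty$, uniformly for $y$ in the support. So \eqref{eq:Phi} gives
  $e_g(x)=O(|x|^{-\frac{n+1}{2}})$, whence $e_g\in L^2$ and $D(g)=0$. For general $g\in Y$
  we conclude $D(g)\leq D(g\one_{\R^n\sm B_N})\to0$ as $N\to\infty$.

  \medskip

  (iii) As $w(y)\leq Cw(x)$ for $|x-y|\leq1$, we have $|\Phi_0*g|\leq C\|V\|_\infty w$. For
  all $x,y$, one of $|y|$ and $|x-y|$ is at least $|x|/2$. Therefore
  $$
    |(K*g)(x)|\leq C\int_{\R^n}w(x-y)w(y)V(y)\,dy
    \leq Cw(x)\int_{\R^n}\big(w(x-y)+w(y)\big)V(y)\,dy.
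  $$
  The last integral is at most $2\|w\|_{b'}\|V\|_b$, and $w\in L^{b'}$ because $b'>q$.
\end{proof}

Finally we represent Herglotz waves by sources. The inverse trace theorem (Theorem~3.37
in~\cite{McL}) states that for $\mu>0$ the restriction map
$H^{\mu+\frac12}(\R^n)\to H^\mu(S)$ has a bounded linear right inverse.

\begin{prop}\label{prop:Herglotz}
  There is an $\R$-linear map assigning to each $h\in C^m(S;\C)$ with
  $h(\xi)=\ov{h(-\xi)}$ a real-valued function $g_h\in L^1\cap L^\infty$ such that
  \begin{equation}\label{eq:gh}
    \widehat{g_h}(-\xi)=\frac2\pi h(\xi)\quad(\xi\in S),\qquad\qquad
    \Real(\Phi*ig_h)=\widehat{h\,d\sigma}.
  \end{equation}
  Moreover, $\|g_h\|_Y+\|g_h/w\|_b\leq C\|h\|_{C^m}$ whenever
  $0\leq\frac1b<\frac12+\frac1n$.
\end{prop}
\begin{proof}
  Since $m\geq\frac n2$, we can extend $\frac2\pi h$, linearly in $h$, to a function
  $F\in H^{\frac{n+1}{2}}(\R^n)\subset C(\R^n)$. With $v(x):=(1+|x|)^{\frac{n+1}{2}}$ the
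  bound for this extension reads $\|v\hat F\|_2\leq C\|h\|_{C^m}$. Let
  $\zeta:=4^n\eta(4\,\cdot)$ and
  $$
    G:=\zeta*\hat F,\qquad g_h:=\Real G.
  $$
  From $v(x)\leq v(x-y)v(y)$ we get $|vg_h|\leq|v\zeta|*|v\hat F|$, and so
  $$
    \|vg_h\|_2+\|vg_h\|_\infty\leq C\|h\|_{C^m}.
  $$
  Now $1/v\in L^2$, and $1/(vw)=(1+|x|)^{-1}$ lies in $L^r$ for all $r\in(n,\infty]$. Hence
  H\"older's inequality bounds $\|g_h\|_1$, $\|g_h\|_\infty$ and $\|g_h/w\|_b$ by
  $C\|h\|_{C^m}$.

  For $\xi\in S$ we have $\hat G(-\xi)=\psi(-\xi/4)F(\xi)=\frac2\pi h(\xi)$, so
  $\widehat{g_h}(-\xi)=\frac1\pi\big(h(\xi)+\ov{h(-\xi)}\big)=\frac2\pi h(\xi)$. Finally,
  \eqref{eq:ImPhi} and Fubini's Theorem give
  \begin{align*}
    \Real(\Phi*ig_h)(x)&=-\big((\Imag\Phi)*g_h\big)(x)\\
    &=\frac\pi2(2\pi)^{-\frac n2}\int_S\widehat{g_h}(-\xi)e^{-i\skp{x}{\xi}}\,d\sigma(\xi)
    =\widehat{h\,d\sigma}(x).\qedhere
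  \end{align*}
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Both hypotheses on $p$ can be expressed through the number
$$
  \gamma:=\frac1s+\frac{p-2}{q}.
$$
Condition~\eqref{eq:p} says that $p>2$ and $\gamma>\frac2{n+1}$, and the condition in
Theorem~\ref{thm:main}(iii) says that $\gamma>\frac1{q'}=\frac12+\frac1{2n}$. In
particular, we can choose $t$ in~\eqref{eq:t} such that $\frac1t<\frac1q+\gamma$. For
$\rho\in(0,1]$ let $Z_\rho$ be the closed set of real-valued $u\in Z$ with
$\|u\|_Z\leq\rho$. These functions satisfy $|u|\leq1$, so (A) applies to them. We define
$$
  T(u,h):=\Real\big(\Phi*(f(\cdot,u)+ig_h)\big).
$$

\begin{prop}\label{prop:T}
  Let $u,u_1,u_2\in Z_\rho$ and $h_1,h_2\in X_1^\delta$. With constants independent of
  $\rho$ and $\delta$ we have
  \begin{gather}
    \big\|Q|u|^{p-2}\big\|_b\leq C\rho^{p-2}
    \qquad\text{if }b\in[1,\infty]\text{ and }\tfrac1b<\gamma,\label{eq:potential}\\
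    \|T(u_1,h_1)-T(u_2,h_2)\|_Z
    \leq C_0\big(\rho^{p-2}\|u_1-u_2\|_Z+\|h_1-h_2\|_{C^m}\big).\label{eq:T}
  \end{gather}
\end{prop}
\begin{proof}
  With $\kappa:=b\gamma\in(1,\infty]$ we have
  $\frac1b=\frac1{\kappa s}+\frac{p-2}{\kappa q}$. So the left-hand side
  of~\eqref{eq:potential} is at most $\|Q\|_{\kappa s}\|u\|_{\kappa q}^{p-2}$, and
  \eqref{eq:potential} follows from~\eqref{eq:embedding}. Next take $r>q$ so close to $q$
  that $\frac1b:=\frac1t-\frac1r<\gamma$. Using (A), \eqref{eq:embedding} and
  \eqref{eq:potential} for $u:=\frac12(|u_1|+|u_2|)\in Z_\rho$ we get
  \begin{align*}
    \|f(\cdot,u_1)-f(\cdot,u_2)\|_Y
    &\leq C\big\|Q|u|^{p-2}\big\|_b\|u_1-u_2\|_r
      +C\big\|Q|u|^{p-2}\big\|_\infty\|u_1-u_2\|_\infty\\
    &\leq C\rho^{p-2}\|u_1-u_2\|_Z.
  \end{align*}
  As $f(\cdot,0)=0$, this also shows $f(\cdot,u_1)\in Y$, so that $T$ is well-defined. Now
  \eqref{eq:T} follows from Proposition~\ref{prop:LAP}(i) and
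  Proposition~\ref{prop:Herglotz}.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}:}

\medskip

\noindent\textit{Step 1: Existence and injectivity:} Choose $\rho\in(0,1]$ with
$C_0\rho^{p-2}\leq\frac12$ and put $\delta:=\rho/(2C_0)$. By~\eqref{eq:T} and $T(0,0)=0$,
the map $T(\cdot,h)$ is a contraction of $Z_\rho$ into itself for each $h\in X_1^\delta$.
Its unique fixed point $u_h$ satisfies $u_0=0$ and, again by~\eqref{eq:T},
\begin{equation}\label{eq:Lipschitz}
  \|u_{h_1}-u_{h_2}\|_Z\leq2C_0\|h_1-h_2\|_{C^m}.
\end{equation}
Since $f(\cdot,u_h)$ and $g_h$ are real-valued, Proposition~\ref{prop:LAP} shows that $u_h$
is a continuous distributional solution of~\eqref{eq:NLH}. By~\eqref{eq:gh},
\begin{equation}\label{eq:integral}
  u_h=\widehat{h\,d\sigma}+(\Real\Phi)*f(\cdot,u_h).
\end{equation}
Thus $u_h$ determines the Fourier transform of the measure $h\,d\sigma$, and hence $h$.

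\medskip

\noindent\textit{Step 2: The estimate in $W^{2,r}(\R^n)$:} Let $q<r<\infty$. The difference
$d:=u_{h_1}-u_{h_2}$ lies in $L^r$ by~\eqref{eq:embedding} and solves
$$
  (1-\Delta)d=2d+f(\cdot,u_{h_1})-f(\cdot,u_{h_2}).
$$
By (A), the modulus of the right-hand side is at most $C|d|$. Since
$(1-\Delta)^{-1}:L^r\to W^{2,r}(\R^n)$ is bounded (Chapter~V, \S3 in~\cite{Ste70}), we get
$\|d\|_{W^{2,r}(\R^n)}\leq C_r\|d\|_r\leq C_r\|d\|_Z$. With~\eqref{eq:Lipschitz} and $u_0=0$
this proves~(i). In particular, $u_h$ is a strong solution.

\medskip

\noindent\textit{Step 3: The far field:} For $g:=f(\cdot,u_h)+ig_h\in Y$ we have
$u_h=\Real(\Phi*g)$, and \eqref{eq:gh} gives
$\Real\big(\Phi_\infty(x)\hat g(-\hat x)\big)=|x|^{\frac{1-n}{2}}u_h^\infty(x)$. So (ii)
follows from Proposition~\ref{prop:LAP}(ii).

\medskip

\noindent\textit{Step 4: Pointwise decay:} If $\gamma>\frac1{q'}$, fix $b$ with
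$\frac1{q'}<\frac1b<\min\{\gamma,\frac12+\frac1n\}$. Suppose that $u\in Z_\rho$ satisfies
$|u|\leq Mw$. Then
$$
  |f(\cdot,u)+ig_h|\leq\big(MQ|u|^{p-2}+|g_h|/w\big)\,w.
$$
Hence Proposition~\ref{prop:LAP}(iii), \eqref{eq:potential} and
Proposition~\ref{prop:Herglotz} yield
$$
  |T(u,h)|\leq C_1\big(\rho^{p-2}M+\|h\|_{C^m}\big)\,w
$$
with $C_1$ independent of $\rho$, $M$ and $h$. We may assume that $\rho$ was chosen in
Step~1 so that $C_1\rho^{p-2}\leq\frac12$, too. For $M:=2C_1\|h\|_{C^m}$ the bound
$|u|\leq Mw$ is then preserved by $T(\cdot,h)$. So it holds for all iterates of $0$, and
these converge uniformly to $u_h$. This proves~(iii). \qed

\begin{bem}
\begin{itemize}
  \item[(a)] Equation~\eqref{eq:integral} is the integral equation solved in~\cite{Man}, so
  the parameter $h$ has the same meaning as there.
  \item[(b)] The smoothness of $h$ was used only through $\|h\|_{H^{n/2}(S)}$ in
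  Proposition~\ref{prop:Herglotz}. Hence Theorem~\ref{thm:main} remains true with
  $H^{n/2}$ in place of $C^m$.
\end{itemize}
\end{bem}

\section{Appendix A: Proof of Proposition~\ref{prop:Tomas}}

We recall the argument from~\cite{Tom}. The function $A:=\widehat{d\sigma}$ is smooth and
even, and $|A|\leq Cw$ by \eqref{eq:Phi} and \eqref{eq:ImPhi}. For $g\in L^1\cap L^a$,
Fubini's Theorem gives
$$
  \|\hat g\|_{L^2(S)}^2=(2\pi)^{-\frac n2}\int_{\R^n}(A*g)\,\ov g\,dx
  \leq\|A*g\|_{a'}\|g\|_a.
$$
So it suffices to prove $\|A*g\|_{a'}\leq C\|g\|_a$. For $j\geq0$ let
$A_j:=\psi(2^{-j}\cdot)A$. The difference $A_{j+1}-A_j$ vanishes on $B_{2^{j-1}}$, so it is
bounded by $C2^{-j\frac{n-1}{2}}$. Every ball of radius $R$ has $\sigma$-measure at most
$CR^{n-1}$, whence
$$
  |\widehat{A_j}(\xi)|\leq C2^{jn}\int_S(1+2^j|\xi-\omega|)^{-n}\,d\sigma(\omega)
  \leq C2^{jn}\sum_{l\geq0}2^{-ln}2^{(l-j)(n-1)}\leq C2^j.
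$$
Thus convolution with $A_{j+1}-A_j$ has norm at most $C2^{-j\frac{n-1}{2}}$ from $L^1$ to
$L^\infty$, and at most $C2^j$ on $L^2$. By the Riesz--Thorin Theorem,
$$
  \|(A_{j+1}-A_j)*g\|_{a'}\leq C2^{j(\frac{n+1}{a'}-\frac{n-1}{2})}\|g\|_a.
$$
These bounds are summable because $a'>\frac{2(n+1)}{n-1}$. Since
$A_0\in C_c^\infty(\R^n)$ and $A_j*g\to A*g$ pointwise, the claim follows. \qed

\end{document}
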